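\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\makeatletter
\def\paragraph{\@startsection{paragraph}{4}\z@\z@{-\fontdimen2\font}{\normalfont\bfseries}}
\makeatother

\numberwithin{equation}{subsection}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thmi}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\newtheorem{construction}[lem]{Construction}
\newtheorem{example}[lem]{Example}

\DeclareMathOperator{\Spa}{Spa}
\newcommand{\oc}{\mathrm{oc}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\adm}{\mathrm{adm}}
\newcommand{\proet}{\mathrm{pro\acute{e}t}}
\newcommand{\dJ}{\mathrm{dJ}}
\newcommand{\Cov}{\mathbf{Cov}}
\newcommand{\Loc}{\mathbf{Loc}}
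\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\wF}{\widehat{F}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title[Descent for de Jong coverings]{Descent for de Jong coverings in positive residue characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a connected, separated and quasi-paracompact rigid space in residue characteristic $p>0$. Given a countable \'etale cover of $X$ by affinoids $U_i$, we construct a covering of $X$ which is a disjoint union of finite \'etale coverings over a connected qcqs space $V\to X$ exactly when some finite \'etale covering of $V$ maps to one of the $U_i$. This determines the covers of this kind along which de~Jong coverings descend, and the classes of covers which account for all pro-\'etale local systems. It also shows that the three variants of the de~Jong fundamental group and the geometric arc fundamental group classify four different categories whenever $\dim X>0$.
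\end{abstract}

\maketitle

\section{Introduction}

Fix a non-archimedean field $K$ of residue characteristic $p>0$. Say that an \'etale map $Y\to X$ of rigid $K$-spaces \emph{decomposes} over $V\to X$ if $Y_V$ is a disjoint union of finite \'etale coverings of $V$. The covering spaces of de~Jong \cite{dJ}, and their variants due to Achinger, Lara and Youcis \cite{ALYa}, are defined by asking that $Y$ decompose over the members of a cover of $X$. In this paper we determine exactly how this condition depends on the cover.

\medskip

\paragraph{De Jong coverings and their variants}
For $\tau\in\{\oc,\adm,\et\}$, let $\Cov^\tau_X$ consist of the \'etale $X$-spaces which decompose over the members of an overconvergent open cover, an admissible open cover, or an \'etale cover, respectively. The objects of $\Cov^\oc_X$ are the \emph{de~Jong coverings}. Writing $\Cov_X$ for the geometric coverings of \cite{ALYb}, one has
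\[
  \Cov^\oc_X\subseteq\Cov^\adm_X\subseteq\Cov^\et_X\subseteq\Cov_X .
\]
For connected $X$, each of these categories has a fundamental group, which classifies the disjoint unions of its objects (see \cite[Theorem~2]{ALYa} and \cite{ALYb}). By \cite[Theorem~3]{ALYa}, the category $\Cov^\et_X$ is equivalent to the category $\Loc(X_\proet)$ of locally constant sheaves on Scholze's pro-\'etale site \cite{Sch}.

De~Jong asked whether the first inclusion is an equality, that is, whether his coverings descend along admissible covers. A counterexample on an annulus in characteristic $p$ is given in \cite[Theorem~1]{ALYa}. Gaulhiac \cite{Gau} gave one on annuli over fields of mixed characteristic closed under $p$-th roots. In contrast, the first three categories agree for smooth, quasi-separated and quasi-paracompact spaces over discretely valued fields of residue characteristic zero \cite[Corollary~4.17]{ALYc}.

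Both counterexamples concern one cover of one kind of space. Our main result treats arbitrary affinoid covers of separated spaces, which may be singular, or proper and not algebraic. If $Y$ decomposes over $U$, then it also decomposes over any $V$ having a finite \'etale covering which maps to $U$. We show that there is no other constraint.

\begin{thmi}[See Corollary~\ref{cor:main}]\label{thmi:main}
Let $X$ be a connected, separated and taut rigid $K$-space, and let $\{U_i\to X\}$ be a countable \'etale cover by affinoids. There is an object $Y$ of $\Cov^\et_X$ such that, for every morphism $V\to X$ with $V$ connected, quasi-compact and quasi-separated, the following are equivalent:
\begin{enumerate}[(a)]
\item $Y$ decomposes over $V$;
\item for some $i$ there are a finite \'etale surjection $V'\to V$ and an $X$-morphism $V'\to U_i$.
\end{enumerate}
\end{thmi}

The statement becomes false if $X$ is not separated, or if the $U_i$ are only quasi-compact (Example~\ref{ex:sharp}).

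\medskip

\paragraph{Descent and pro-\'etale local systems}
Theorem~\ref{thmi:main} answers de~Jong's question one cover at a time. It also identifies all classes of covers which can replace the \'etale covers in \cite[Theorem~3]{ALYa}.

\begin{thmi}[See Theorem~\ref{thm:descent}]
Let $X$ be connected, separated and quasi-paracompact.
\begin{enumerate}[(a)]
\item De~Jong coverings descend along a countable \'etale cover of $X$ by affinoids if and only if it is refined by a partially proper \'etale cover.
\item Let $\tau$ be a class of \'etale covers of $X$ by connected qcqs spaces. Then $\Cov^\tau_X\to\Loc(X_\proet)$ is an equivalence if and only if every \'etale cover of $X$ is refined by a cover $\{V'_j\to V_j\to X\}$ with $\{V_j\to X\}$ in $\tau$ and all $V'_j\to V_j$ finite \'etale and surjective.
\end{enumerate}
\end{thmi}

The construction also yields connected coverings, and these separate the fundamental groups.

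\begin{thmi}[See Theorem~\ref{thm:strict}]\label{thmi:strict}
Let $X$ be connected, separated, quasi-paracompact and of positive dimension. Then each of $\Cov^\adm_X$, $\Cov^\et_X$, $\Cov_X$ has a connected object which does not lie in the preceding category. In particular, none of the natural maps
\[
 \pi_1^{\rm ga}(X,\overline x)\to\pi_1^{\dJ,\et}(X,\overline x)\to\pi_1^{\dJ,\adm}(X,\overline x)\to\pi_1^{\dJ}(X,\overline x)
\]
is an isomorphism of topological groups.
\end{thmi}

We do not know whether Theorem~\ref{thmi:strict} holds for non-separated spaces.

\medskip

\paragraph{The method}
We build $Y$ as an increasing union of pieces of compact \'etale $X$-spaces which we call polyhedra. Each step attaches a cap to the boundary of a polyhedron, in the spirit of Grauert's bump method in complex analysis. The caps come from a known device: an \'etale map can be made finite by adding high $p$-th powers of Noether normalization coordinates. This is due to Kedlaya \cite{Ked} and, in rigid geometry, to Achinger \cite[\S6]{Ach} (see also \cite[Corollary~D.5]{Zav}). As in \cite[\S2]{ALYa}, Artin--Schreier equations supply the extra sheets which keep chosen components from closing up. Since $X$ may have very few functions, we use functions defined only up to an error smaller than $1$. Taking $p$-th powers makes this error as small as we wish.

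\subsection*{Notation and conventions}
We write $k$ for the residue field of $K$ and $\varpi$ for a pseudouniformizer. Rigid spaces are adic spaces locally of finite type over $K$ and are assumed taut. They correspond to Hausdorff strictly analytic Berkovich spaces $[X]$ \cite[\S8.3]{Hub}. \emph{Points and all topological terms refer to $[X]$.} A \emph{compact domain} is a quasi-compact open subspace of the adic space, and compact neighborhoods are taken to be compact domains. The completed residue field of $x$ is $\cH(x)$, with residue field $\widetilde\cH(x)$. `\'Etale' is meant in Huber's sense, and \emph{pp-\'etale} means \'etale and partially proper. Geometric coverings are pp-\'etale.

Radii belong to $\sqrt{|K^\times|}$, and $\B^n(\delta)$ is the closed polydisc of radius $\delta$. The letters $m,m',q$ denote powers of $p$. For a tuple $h=(h_j)$ we put $|h|=\max|h_j|$. We use the following standard facts from \cite{Ber90,Ber93,Hub}.
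\begin{enumerate}[(F1)]
\item The space $[X]$ is locally compact and locally connected. Finitely many compact domains which cover $[X]$ also cover the adic space $X$. The map $[Y\times_XZ]\to[Y]\times_{[X]}[Z]$ is proper and surjective.
\item A pp-\'etale map is open, and it is finite \'etale locally on the source and target. Finite \'etale coverings of the germ $(X,x)$ are equivalent to those of $\cH(x)$ \cite[Theorem~3.4.1]{Ber93}. Thus, given $Z\to X$, the lifts of a germ $(Z,z)$ to a pp-\'etale $X$-space correspond to the lifts of $\Spa\cH(z)$.
\item If $Y$ is pp-\'etale over a compact $V$, its compact open subsets are finite \'etale over $V$. Hence $Y$ decomposes over $V$ if and only if its connected components are compact. This can be tested after a finite \'etale surjection $V'\to V$.
\end{enumerate}

\section{Approximate functions and finite \'etale coverings}

In this section we introduce approximate functions and use them to construct the finite \'etale coverings from which the caps will be cut.

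\subsection{Germs of \'etale spaces}

\begin{lem}\label{lem:germs}
Let $S$ be a closed analytic subspace of a compact domain of $X$.
\begin{enumerate}[(a)]
\item Let $Y\to X$ be pp-\'etale and $C\subseteq S$ compact. A section of $Y$ over a neighborhood of $C$ in $S$ extends, uniquely as a germ along $C$, to a neighborhood of $C$ in $X$.
\item Let $W\to S$ be separated and \'etale, and $C\subseteq W$ compact. If the map is injective on $C$ and induces isomorphisms of completed residue fields there, then it embeds a compact neighborhood of $C$ as a compact domain.
\item Let $W\to S$ be separated and \'etale, and $C\subseteq W$ compact. There is a pp-\'etale $X'\to X$ such that a compact neighborhood of $C$ embeds over $S$ as a compact domain of $X'_S$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By (F2), the sheaf of sections of $Y$ on $[X]$ restricts to the sheaf of sections of $Y_S$. A section of a sheaf over a compact set extends uniquely to a germ along it.

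(b) The diagonal is open and closed in $W\times_SW$. Its complement has closed image in $[W]\times[W]$, and this image misses $C\times C$. So some compact neighborhood of $C$ maps by an \'etale monomorphism.

(c) If $C$ is a point, this follows from (F2) and (b). It therefore suffices to pass from $C_1$ and $C_2$, with spaces $X'_1$ and $X'_2$, to $C_1\cup C_2$. By (a) there is an isomorphism $\psi$ between neighborhoods of $C_1\cap C_2$ in $X'_1$ and $X'_2$, compatible with the maps from $W$. Let $O$ be a sufficiently small relatively compact open neighborhood of $C_1\cap C_2$ in the domain of $\psi$. The graph of $\psi$ over the topological boundary of $O$ is compact and misses $C_1\times C_2$. After shrinking $X'_i$ around $C_i$, the graph of $\psi|_O$ is thus closed in $[X'_1]\times[X'_2]$. Gluing along it gives a Hausdorff space $X'$, pp-\'etale over $X$, and we conclude by (b).
\end{proof}

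\subsection{Approximate functions}

\begin{definition}
Let $0<\theta<1$. An \emph{approximate function of precision $\theta$} on a compact rigid space is a family $h=(h_\alpha)$ of analytic functions on the members of a finite affinoid cover, such that $|h_\alpha-h_\beta|\le\theta$ on the overlaps.
\end{definition}

For $\rho>\theta$, the conditions $|h|\le\rho$, $|h|\ge\rho$ and $|h|<\rho$ do not depend on the representative $h_\alpha$. The first two define compact domains and the third an open subset. If $|h(x)|\le1$, the residue $\tilde h(x)\in\widetilde\cH(x)$ is well defined. Algebraic operations are performed on representatives.

\begin{lem}\label{lem:approx}
\begin{enumerate}[(a)]
\item For $\theta<1$ there are numbers $\theta_q\to0$ such that $|a^q-b^q|\le\theta_q$ whenever $|a|,|b|\le1$ and $|a-b|\le\theta$.
\item Let $S$ be a closed analytic subspace of a compact domain of $X$. Let $h$ be an approximate function on $S$ of precision less than $\theta<1$. Then there is an approximate function of precision $\theta$ on a compact neighborhood of $S$ which differs from $h$ by at most $\theta$ on $S$.
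\item Let $U$ be an affinoid domain of a separated space $X$. There is a tuple $u$ of approximate functions on a compact neighborhood of $U$ such that $U=\{|u|\le1\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Iterate the inequality $|a^p-b^p|\le\max(|p||a-b|,|a-b|^p)$.

(b) Let $x\in S$. Finitely many affinoid domains containing $x$ cover a neighborhood of $x$. Near $x$ in each of them, choose an analytic function whose value at $x$ is at distance less than $\theta$ from the values of $h$. On a small compact neighborhood $N_x$ of $x$, these functions differ from $h$ by less than $\theta$ along $S$. Cover $S$ by the interiors of finitely many $N_x$. The locus where two of the chosen functions differ by at least $\theta$ is compact and misses $S$. Any small enough compact neighborhood of $S$ avoids it.

(c) Extend the coordinates of a closed immersion $U\to\B^n(1)$ by (b), and let $D=\{|u|\le1\}$. Let $\Spa(L,L^+)\to D$ send its generic point into $U$. As $L^+$ contains $L^{\circ\circ}$, the true coordinates take values in $L^+$. The generic point therefore extends to a map $\Spa(L,L^+)\to U$, which is the given one because $X$ is separated. So $U$ is stable under specialization in the adic space $D$, hence open and closed in $D$. Shrink the neighborhood so as to avoid $D\setminus U$.
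\end{proof}

\subsection{Two constructions of finite \'etale coverings}

\begin{lem}\label{lem:AS}
Let $b$ be an approximate function of precision $\theta$ on a compact space $F$, and put $M=\max(1,\sup|b|)$. For large $q$, the equations $w-w^q=b_\alpha$ define a finite \'etale covering $\wF\to F$. On it, $w$ is an approximate function of precision $\theta$ with $|w|\le M^{1/q}$. The locus $\{|w|<1\}$ maps isomorphically onto $\{|b|<1\}$, and there $|w_\alpha|=|b_\alpha|$.
\end{lem}

\begin{proof}
A root satisfies $|w|^q\le M$, so each equation is \'etale once $|q|M<1$. For $|s|\le\theta$ we have $|(w+s)^q-w^q|\le M\theta_q$, which is less than $\theta$ for large $q$. Then $s\mapsto s-((w+s)^q-w^q)$ is an automorphism of the disc of radius $\theta$. So a root for $b_\alpha$ is within $\theta$ of exactly one root for $b_\beta$. This gives the gluing maps, and uniqueness gives the cocycle condition. The last assertion is Hensel's lemma.
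\end{proof}

The second construction completes an \'etale space to a finite \'etale one by changing it only near its boundary. It will be important that $N$ and $\theta$ below do not depend on $r$.

\begin{prop}\label{prop:complete}
Let $U\subseteq X$ be an affinoid domain and let $\Omega\to X$ be pp-\'etale. Let $g=(g_j)_{j\in I}$ be a finite tuple of approximate functions on a compact domain $\Omega_1\subseteq\Omega$, such that $P=\{|g|\le1\}$ lies in the interior of $\Omega_1$. Then there are a compact neighborhood $N$ of $U$ and a number $\theta<1$ such that, for every radius $r\in(\theta,1)$, there exist
\begin{enumerate}[(1)]
\item a finite \'etale map $F\to N$;
\item a finite tuple $h=(h_j)_{j\in I\sqcup I'}$ of approximate functions on $F$, of precision $\theta$, with $|h|\le1$;
\item an $N$-isomorphism $P_N\cap\{|g|\le r\}\simeq F\cap\{|h|\le r\}$, under which $|h_j-g_j|\le\theta$ for $j\in I$ and $|h_j|\le\theta$ for $j\in I'$.
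\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: thickening.} Fix a closed immersion $u\colon U\to\B^n(1)\subseteq\A^n$. By Lemma~\ref{lem:germs}(c) there is a pp-\'etale map $v\colon T_0\to\A^n$ such that $v^{-1}(U)$ is an open neighborhood of $P_U$ in $\Omega_U$. Extend $g$ approximately to a small compact neighborhood $T_1$ of $P_U$ in $T_0$. For every point of $\A^n\setminus U$ there is a polynomial of norm greater than $1$ at that point and less than $1$ on $U$. By compactness there are finitely many polynomials $\nu_j$, $j\in I'$, of norm less than $1$ on $U$, such that
\[
 T=\{|h|\le1\}\subseteq T_1,\qquad h=(g,\nu\circ v),
\]
lies in the interior of $T_1$. We have $T\cap v^{-1}(U)=P_U$. Let $T=\bigcup T_\beta$ be the affinoid cover carrying the representatives $h_\beta$.

By Lemma~\ref{lem:germs}(a), for small $\delta\in|K^\times|$ the map $(t,s)\mapsto v(t)+s$ lifts uniquely to a map $T_1\times\B^n(\delta)\to T_0$, written $t+s$, with $t+0=t$. For small $\delta$ it changes a given function as little as we like, and so by Lemma~\ref{lem:approx}(c) it preserves a given affinoid domain. We thus get an action of $\B^n(\delta)$ on $T_1$ which preserves each $T_\beta$, and a number $\theta<1$ with $|h_\beta(t+s)-h_{\beta'}(t)|\le\theta$ on $T_\beta\cap T_{\beta'}$. Extend $u$ to a tuple $(u_\alpha)$ of precision $\delta$ on a compact neighborhood $N=\bigcup N_\alpha$ of $U$.

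\step{Step 2: approximate pullbacks.} Let $\varphi_\beta\colon T_\beta\to\A^n$ be maps such that
\begin{equation}\label{eq:phi}
 |\varphi_\beta(t+s)-\varphi_{\beta'}(t)-s|<\delta\quad\text{on }(T_\beta\cap T_{\beta'})\times\B^n(\delta)
\end{equation}
for all $\beta,\beta'$. The compact domain
\[
 \Gamma(\varphi)=\{(x,t)\in N\times T: |u(x)-\varphi(t)|\le\delta\}
\]
is well defined and stable under $\B^n(\delta)$. By \eqref{eq:phi}, $s\mapsto\varphi_\beta(t+s)-\varphi_\beta(t)$ is an automorphism of $\B^n(\delta)$ relative to $T_\beta$. Hence $\Gamma(\varphi)\cap(N_\alpha\times T_\beta)$ is the product of $\B^n(\delta)$ and the slice $\{u_\alpha=\varphi_\beta\}$, and this slice is \'etale over $N_\alpha$. The slices glue to a compact space $F(\varphi)=\Gamma(\varphi)/\B^n(\delta)$, \'etale over $N$. On it, $h$ is a tuple of precision $\theta$.

First take $\varphi=v$. The same construction with $T_1$ in place of $T$ gives a space $F_1\supseteq F(v)$ which is pp-\'etale over $N$ near $F(v)$. Over $U$ we may use the true map $u$ to form the slices. So $F(v)_U=P_U$, and $(F_1)_U$ agrees with $\Omega_U$ near $P_U$. By Lemma~\ref{lem:germs}(a), $F_1$ and $\Omega$ are isomorphic near $P_U$. Increasing $\theta$, we have there $|h_j-g_j|\le\theta$ for $j\in I$ and $|h_j|\le\theta$ for $j\in I'$. After shrinking $N$, the compact spaces $F(v)$ and $P_N$ lie in these neighborhoods. Then $F(v)\simeq P_N$. This fixes $N$ and $\theta$.

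\step{Step 3: perturbation.} The reductions of the $T_\beta$ are $k$-schemes of finite type and of dimension at most $n$. Let $\Sigma$ be the closure of the union of their images under the maps $\tilde h_\beta$. By Noether normalization there is a tuple $G=(G_1,\dots,G_n)$ of polynomials over $\cO_K$, without constant terms, whose reduction defines a finite map $\Sigma\to\A^n_k$. Choose $c\in K$ with $|c|$ greater than $\delta$, $\sup_N|u|$ and $\sup_T|v|$. Given $r$, choose $q$ with $|c|\max(\theta_q,r^q)<\delta$, and put
\[
 \varphi_\beta=v+c\,\bigl(G_1(h_\beta)^q,\dots,G_n(h_\beta)^q\bigr),\qquad F=F(\varphi).
\]
Condition \eqref{eq:phi} holds by Lemma~\ref{lem:approx}(a). The domains $\Gamma(\varphi)$ and $\Gamma(v)$ coincide on $\{|h|\le r\}$, which gives (3).

It remains to see that $F\to N$ is proper, for then it is finite \cite[Proposition~1.5.5]{Hub}. We use the valuative criterion \cite[Lemma~1.3.10]{Hub}. Let $x\in N_\alpha(L,L^+)$. A lift of its generic point is represented by some $t\in T_\beta(L,L^\circ)$ with $\varphi_\beta(t)=u_\alpha(x)$. The choice of $c$ forces $|G(h(t))|<1$. So $\tilde h(t)$ lies in the fiber of $\Sigma$ over $0$, and its coordinates are algebraic over $k$. Thus $h(t)$ has coordinates in $L^+$. Since $T_0$ is partially proper over $K$ and $t$ is interior to $T_1$, it follows that $t$ extends to a point of $T(L,L^+)$. By \eqref{eq:phi} we get $(x,t)\in\Gamma(\varphi)(L,L^+)$, which proves existence.

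For uniqueness, let $(x,t)$ and $(x,t')$ be points of $\Gamma(\varphi)(L,L^+)$ with $t'=t+s$ generically. Then \eqref{eq:phi} shows that $s\in\B^n(\delta)(L,L^+)$. As $T$ is separated, $t'=t+s$ holds on all of $\Spa(L,L^+)$.
\end{proof}

\section{\'Etale polyhedra}

Throughout this section $X$ is separated. We define the compact pieces from which our coverings are made, and prove that they can be enlarged over a given \'etale affinoid without being closed up elsewhere.

\subsection{Polyhedra and their faces}

Let $C$ be a compact subset of a separated rigid space. Approximate functions $e_0=1,e_1,\dots,e_s$ on a compact neighborhood of $C$ \emph{subdivide} it into the compact pieces
\[
 C(i)=\{x\in C: |e_i(x)|\ge|e_l(x)|\text{ for all }l\}.
\]
We call $C$ \emph{small} if, for every family of open sets covering $C$, finitely many rounds of subdivision cut $C$ into pieces each lying in one of these sets. Compact subsets of small sets are small. By induction on the number of rounds, subdivisions which work for $C$ and a given family also work for a compact neighborhood of $C$.

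\begin{lem}\label{lem:small}
\begin{enumerate}[(a)]
\item Affinoid domains are small.
\item Every small set has a small compact neighborhood.
\item If $f$ is a morphism of separated spaces with compact source and finite fibers, then preimages of small sets under $f$ are small.
\end{enumerate}
\end{lem}

\begin{proof}
(a) An open cover of an affinoid is refined by the rational cover generated by functions $e_1,\dots,e_s$ without common zeros \cite[8.2.2]{BGR}. Scale them so that $\max_{i\ge1}|e_i|>1$, and extend them by Lemma~\ref{lem:approx}(b).

(b) First consider a point $x$. Take affinoid domains $V_1,\dots,V_s$ containing $x$ whose union is a neighborhood of $x$. By Lemma~\ref{lem:approx}(c), on some compact neighborhood $N\subseteq\bigcup V_l$ of $x$ there are finite sets $T_l$ of approximate functions with
\[
 V_l\cap N=\{|t|\le1\text{ for all }t\in T_l\}.
\]
As $|t(x)|\le1$, after shrinking $N$ all products of distinct elements of $T=\coprod T_l$ are approximate functions. For $y\in N$, let $e_y$ be the product of those $t\in T$ with $|t(y)|>1$. These are finitely many functions, $e_x=1$, and $\max_y|e_y|=\prod_{t\in T}\max(1,|t|)$. So on the piece where $|e_y|$ is maximal, every $t$ not occurring in $e_y$ satisfies $|t|\le1$. If $y\in V_l$, this piece therefore lies in $V_l$. By (a), $N$ is small.

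In general, cover the small set $C$ by the interiors of small compact sets. Subdivisions adapted to this family cut a compact neighborhood of $C$ into small pieces.

(c) Let $C$ be small, and take an open cover of $f^{-1}(C)$. Each $x\in C$ has a compact neighborhood whose preimage is a finite disjoint union of compact domains, each inside a member of the cover. Subdivide $C$ until every piece is interior to such a neighborhood, and pull back. Then subdivide once more, using the idempotents of these compact domains divided by $\varpi$.
\end{proof}

\begin{definition}
A \emph{polyhedron} over $X$ is a compact separated \'etale $X$-space $P$, with a finite tuple $g=(g_j)$ of approximate functions satisfying $|g|\le1$, such that
\begin{enumerate}[(1)]
\item the open subset $P^\circ=\{|g|<1\}$ is partially proper over $X$;
\item each \emph{face} $\{|g_j|=1\}$ is small in $P$.
\end{enumerate}
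We put $\partial P=P\setminus P^\circ$. A \emph{subpolyhedron} is a polyhedron $P_1$ which is a compact domain of $P$, with $P_1^\circ$ an open subset of $P^\circ$.
\end{definition}

We also allow defining inequalities $|g_j|\le\rho$ with $\rho$ larger than the precision of $g_j$. One returns to the definition by using $g_j^s/\lambda$, where $|\lambda|=\rho^s$.

\begin{construction}\label{cons:cutoff}
Let $e$ be an approximate function on a compact neighborhood of the face $\{|g_j|=1\}$. This neighborhood contains $\{|g_j|\ge r\}$ for $r<1$ close to $1$. Take $g_j^me$ on $\{|g_j|\ge r\}$, and $0$ on $\{|g_j|\le r\}$. By Lemma~\ref{lem:approx}(a), for large $m$ this is an approximate function on all of $P$, still denoted $g_j^me$. For large $m$ it has norm less than $1$ outside any given neighborhood of the face. By Lemma~\ref{lem:small}(b), imposing $|g_j^me|\le\sigma$ with $\sigma\ge1$ then defines a subpolyhedron.
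\end{construction}

\begin{lem}\label{lem:localize}
Let $E\subseteq P^\circ$ be compact, and take a family of open subsets of $P$ covering $\partial P$. There is a subpolyhedron $P_1\subseteq P^\circ$ with $E\subseteq P_1^\circ$, each of whose faces lies in a member of the family. Moreover, its defining functions extend to a compact neighborhood of $P_1$ in $P^\circ$, in which they cut out $P_1$.
\end{lem}

\begin{proof}
Suppose that the face $C$ of $g_j$ needs $n\ge1$ rounds of subdivision, the first given by $e_0=1,\dots,e_s$. The same subdivisions work for a compact neighborhood $C'$ of $C$. Impose $|g_j^me_i|\le1$ for $i\ge1$, with $m$ large. In the resulting subpolyhedron, the face of $g_j$ lies in $C'(0)$, and the face of $g_j^me_i$ lies in $C'(i)$. These sets need at most $n-1$ rounds, and the other faces only shrink. After finitely many such steps, every face lies in a member of the family.

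Finally, replace the inequalities $|g_j|\le1$ by $|g_j|\le r$ with $r<1$ close to $1$. The new faces lie in arbitrarily small neighborhoods of the old ones.
\end{proof}

\subsection{Test spaces}

Besides the spaces $V$ of Theorem~\ref{thmi:main} we need segments, because a point may fail to have a countable basis of neighborhoods.

\begin{definition}
A \emph{test space} is a morphism $V\to X$ from a compact rigid space, together with a compact connected set $Z\subseteq V$ of one of two kinds:
\begin{enumerate}[(1)]
\item $Z=V$;
\item $V$ is a closed disc over a finite extension of $K$, and $Z$ is a segment $\{\eta_r: r_1\le r\le r_2\}$ of Gauss points centered at $0$, with $r_1>0$.
\end{enumerate}
For an $X$-space $Y$, let $Y_Z$ be the preimage of $Z$ in $Y\times_XV$. We call $Z$ \emph{subordinate} to an \'etale $X$-space $U$ if there are a pp-\'etale $V'\to V$, a non-empty compact open subset $D\subseteq V'_Z$, and an $X$-morphism to $U$ from a compact domain of $V'$ containing $D$.
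\end{definition}

Such a $D$ surjects onto $Z$. For $Z=V$, being subordinate means by (F3) that the source of a finite \'etale surjection onto $V$ maps to $U$ over $X$.

\begin{lem}\label{lem:test}
Let $Z$ be a test space and $P$ a compact \'etale $X$-space.
\begin{enumerate}[(a)]
\item The space $P_Z$ is compact and locally connected.
\item Let $b$ be an approximate function on $P$ with $|b|\le1$. Let $C$ be a connected component of $P_Z$ meeting both $\{|b|<1\}$ and $\{|b|=1\}$. Then there is a point $y\in C$ such that, for all large $q$, the equation $w-w^q=\tilde b(y)$ has no solution in $\widetilde\cH(y)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For the first kind this is (F1). For the second, $P_Z$ is the preimage of a segment in a compact curve \'etale over the disc, and so is a finite graph (see \cite{Duc}).

(b) Some point $y\in C$ with $|b(y)|=1$ is in the closure of $C\cap\{|b|<1\}$. If $\tilde b(y)$ were algebraic over $k$, a monic polynomial $R$ over $\cO_K$ with unit constant term would satisfy $|R(b)|<1$ near $y$. This would force $|b|=1$ near $y$. So $\tilde b(y)$ is transcendental.

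We may assume that $\widetilde\cH(y)$ is finitely generated over $k$. For the second kind this is automatic. For the first, take an affinoid domain of $C$ which contains $y$ and carries a representative of $b$. Then $\tilde b$ is transcendental on some irreducible component of its reduction, and we replace $y$ by the corresponding Shilov point. Now the algebraic closure of $k(\tilde b(y))$ in $\widetilde\cH(y)$ has finite degree, whereas a solution would generate an extension of degree $q$.
\end{proof}

\begin{definition}
Let $P$ be a polyhedron. A point $y\in P^\circ_Z$ \emph{escapes} if its connected component in $P_Z$ contains a point over $\partial P$.
\end{definition}

By local connectedness, $y$ escapes if and only if its component in $P^\circ_Z$ is not compact. It follows that an escaping point still escapes in any subpolyhedron $P_1$ with $y\in(P_1^\circ)_Z$.

\subsection{Attaching caps}

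For a compact set $E\subseteq P^\circ$, an \emph{extension} of $(P,E)$ is a polyhedron $Q$ with an $X$-isomorphism from an open neighborhood of $E$ in $P^\circ$ onto an open subset of $Q^\circ$. The next result is the main step of the paper.

\begin{prop}\label{prop:cap}
Let $U$ be an affinoid \'etale over $X$, let $P$ be a polyhedron, and let $E\subseteq P^\circ$ be compact. Let $Z_1,\dots,Z_n$ be test spaces not subordinate to $U$, with escaping points $y_i\in P^\circ_{Z_i}$ lying over $E$. Then there is an extension $Q$ of $(P,E)$ such that
\begin{enumerate}[(a)]
\item the preimage $E_U$ of $E$ lies in a compact open subset of $Q^\circ_U$;
\item every $y_i$ escapes in $Q$.
\end{enumerate}
Suppose in addition that $U$ is a connected affinoid domain of $X$, and that $y_0\in E_U$ escapes in $P$ for the test space $U$. Let $Z_0$ be a test space whose image meets $U$ and is not contained in $U$. Then one can also arrange that
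\begin{enumerate}[(a)]
\setcounter{enumi}{2}
\item some escaping point of $Q^\circ_{Z_0}$ lies over the component of $y_0$ in $Q^\circ$.
\end{enumerate}
\end{prop}

\begin{proof}
Call an open and closed subset $A\subseteq P_U$ a \emph{marking}. Its \emph{defect} $d$ is the largest number of geometric points of $A$ over a point of $\partial P$. We start with $A=P_U$. If $d=0$, then $A$ is a compact open subset of $P^\circ_U$. For (a) and (b) it is therefore enough, when $d>0$, to find an extension which satisfies (b) and has a marking of defect less than $d$ agreeing with $A$ over $E$.

\step{Step 1: lifting the boundary.} Remove the diagonals from the $d$-fold fiber power of $U$ over $X$, and let $U'$ be the quotient by the symmetric group. As $X$ is separated and the diagonals are open and closed, $U'$ is affinoid. It is \'etale over $X$ and carries a universal open and closed subspace $S\subseteq U\times_XU'$, finite \'etale of degree $d$ over $U'$. By Lemma~\ref{lem:germs}(c), $U'$ is an affinoid domain of a pp-\'etale $X$-space $X'$. In the situation of (c) we have $d=1$ and $U'=U$, and we take $X'=X$.

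Let $P'_0\subseteq P\times_XU'$ be the open and closed subspace of pairs $(y,s)$ with $S_s\subseteq A_y$. Its image in $P$ is the set over which $A$ has at least $d$ geometric points. Over $\partial P$, the map $P'_0\to P$ is injective on geometric points, and the pullbacks of $A$ and $S$ agree. We can choose a compact neighborhood $N_0$ of $U'$ in $X'$, and $r_0<1$, such that:
\begin{enumerate}[(i)]
\item $N_0$ is small, and carries approximate functions $u=(u_i)$ with $U'=\{|u|\le1\}$;
\item $S$ and $P'_0$ extend to open and closed subspaces $S\subseteq U\times_XN_0$ and $P'\subseteq P\times_XN_0$;
\item $P'\cap\{|g|\ge r_0\}$ embeds in $P$ as a compact domain, and on it the pullbacks of $A$ and $S$ agree;
\item $S$ has fewer than $d$ geometric points over each point of $N_0\setminus U'$.
\end{enumerate}
Indeed, (i)--(iii) follow by compactness from Lemmas~\ref{lem:small}, \ref{lem:approx}(c) and \ref{lem:germs}(b). For (iv), consider the compact space of pairs $(s,s')\in N_0\times_XU'$ with $S_{s'}\subseteq S_s$. The locus $s=s'$ is open and closed in it. The image of the rest in $N_0$ is compact and misses $U'$, so we can shrink $N_0$ to avoid it.

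Let $O$ be the part of $P'\cap\{|g|>r_0\}$ over the interior of $N_0$. By (iii) we may regard $O$ as an open subset of $P$, equal to its own preimage in $P'$. In particular $u$ is defined on $O$. The set $O$ and the complement of the image of $P'_0$ cover $\partial P$. Replace $P$ by the subpolyhedron which Lemma~\ref{lem:localize} provides, and restrict $A$, $P'$ and $O$ to it. The defining functions $g_j$ are now indexed by $J\sqcup J'$. The faces with $j\in J$ lie in $O$, and those with $j\in J'$ miss the image of $P'_0$. If $J$ is empty, we are done.

\step{Step 2: choice of a neighborhood.} By the last assertion of Lemma~\ref{lem:localize}, Proposition~\ref{prop:complete} applies to $U'\subseteq N_0$ and $P'$. It gives a neighborhood of $U'$ and a number $\theta$. Choose $\rho>1$ so close to $1$ that $N=\{|u|\le\rho\}$ lies in this neighborhood and in the interior of $N_0$, and that $|g_j|<1$ on $P'_N$ for $j\in J'$. Increase $\theta$ so that it bounds these $|g_j|$ and the precision of $g$. Call $\{|u|=\rho\}$ the \emph{rim} of $N$.

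We claim that, for $\rho$ close enough to $1$ and for each of the given $Z=Z_i$, including $Z_0$,
\begin{equation}\label{eq:rim}
 \text{every connected component of $N_Z$ has a point over the rim.}
\end{equation}
A component missing the rim is a compact connected component $D$ of $X'_Z$. Only finitely many of these lie over $N_0$, since each surjects onto $Z$. So it suffices to show that none lies over $U'$. Suppose that $D$ does. Embed $S_{U'}$ in a space $X''$ which is pp-\'etale over $X'$. Being finite \'etale over $U'$, the space $S_{U'}$ is open in $X''_{U'}$. So the preimage of $D$ in $(S_{U'})_Z$ is non-empty, compact, and open in $X''_Z$. As $S_{U'}$ maps to $U$, this makes $Z$ subordinate to $U$, a contradiction.

\step{Step 3: the cap.} Write $g_J=(g_j)_{j\in J}$ and fix $\sigma\in(1,\rho)$. Choose $m$ so large that $\rho\theta_m<1$, and that the functions $g_j^mu_i$, $j\in J$, of Construction~\ref{cons:cutoff} have norm less than $1$ on $E$ and outside $O$. Let $P_1$ be the subpolyhedron where all of them have norm at most $\sigma$.

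Choose $r_1\in(\theta,1)$ such that $r_1^m>\sigma/\rho$, and such that $|g_J|<r_1$ on $E$ and outside $O$. Choose $\sigma'$ with $\sigma/r_1^m<\sigma'<\rho$, and $\varepsilon>0$ with $\varepsilon\rho<1$. Take $m'$ so large that $r_1^{m'}$ and $\theta_{m'}$ are less than $\varepsilon|\varpi|$, and put
\[
 b_j=g_j^{m'}/\varpi\qquad(j\in J).
\]
The tuple $b$ has precision less than $\varepsilon$. We have $|b|<\varepsilon$ on $E$, and
\begin{equation}\label{eq:seam}
 P_1\cap\{|b|\ge\varepsilon\}\subseteq O\cap\{|u|<\sigma'\}.
\end{equation}

Next choose $r\in(r_1,1)$ with $r^{m'}>|\varpi|$, and let $(F,h)$ be given over $N$ by Proposition~\ref{prop:complete}. On $F$ put $b_j=h_j^{m'}/\varpi$ for $j\in J$. On the common part of $F$ and $P'_N$, which contains $P'_N\cap\{|b|\le1\}$, the two meanings of $b$ differ by less than $\varepsilon$. Using Lemma~\ref{lem:AS}, let $\wF\to F$ be the finite \'etale covering
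\[
 w_j-w_j^q=b_j\qquad(j\in J).
\]
We take $q$ so large that $|w|<\sigma$. A further lower bound on $q$ appears in Step~5. Define
\[
 \wF_1=\{|h|^m|u|\le\sigma,\ |w||u|\le\sigma'\}\subseteq\wF,\qquad
 G=\wF_1\cap\{|h|<r,\ |w|<1\}.
\]
We record three properties.
\begin{enumerate}[(I)]
\item The inequalities defining $\wF_1$ hold strictly on all of $\wF_{U'}$.
\item $G$ is isomorphic to the preimage of $P_1\cap\{|b|<1\}$ in $P'_N$.
\item Over the rim, $\wF_1$ is contained in $G\cap\{|b|<\varepsilon\}$. In particular it has at most one geometric point over each point of $F$ lying over the rim.
\end{enumerate}
Property (I) is clear. For (II), the locus $\{|h|<r,|w|<1\}$ in $\wF$ is isomorphic to $P'_N\cap\{|b|<1\}$. On it, the inequalities $|h_j|^m|u|\le\sigma$ with $j\in J$ cut out the preimage of $P_1$. On this preimage the remaining inequalities are strict. For $h_j$ with $j\notin J$ this is because $|h_j|\le\theta$. For $w$ it is because either $|w|<\varepsilon$ or, by \eqref{eq:seam}, $|u|<\sigma'$. For (III), note that $|u|=\rho$ forces $|h|<r_1$ and $|w|<1$.

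\step{Step 4: gluing.} Consider the compact spaces
\[
 Q_1=P_1\cap\{|b|\le\varepsilon\},\qquad
 Q_2=\wF_1\cap\bigl(\{|h|\ge r\}\cup\{|w|\ge\varepsilon\}\bigr).
\]
Thus $Q_2$ is the complement of $G\cap\{|b|<\varepsilon\}$ in $\wF_1$. By (II) and \eqref{eq:seam} we have
\[
 G\cap Q_2\simeq P_1\cap\{\varepsilon\le|b|<1\}.
\]
Glue $Q_1$ and $Q_2$ along the compact domain $P_1\cap\{|b|=\varepsilon\}$ to obtain a compact \'etale $X$-space $Q$. It is covered by two open subsets. The first is $P_1\cap\{|b|<1\}$. The second is $Q\setminus Q_1$, which is open in $\wF_1$ and lies over $\{|u|<\rho\}$ by (III). Both are separated, so $Q$ is separated by the valuative criterion. The identity of $Q_2$ and the map $G\to P_1$ define an $X$-morphism $\psi\colon\wF_1\to Q$.

We equip $Q$ with the following defining functions and bounds.
\begin{center}
\begin{tabular}{lccc}
 & on $Q_1$ & on $Q_2$ & bound\\ \hline
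$j\in J$ & $g_j^mu_i$ & $h_j^mu_i$ & $\sigma$\\
$j\in J'$ & $g_j$ & $0$ & $1$\\
$j\notin J$ & $0$ & $h_j^mu_i$ & $\sigma$\\
$j\in J$ & $0$ & $w_ju_i$ & $\sigma'$
\end{tabular}
\end{center}
In each row the two entries differ by less than $1$ on $Q_1\cap Q_2$, so they form an approximate function. On the first open subset, $Q^\circ$ coincides with $P_1^\circ$. Also, $\psi^{-1}(Q^\circ)$ is the open subset of $\wF$ where the inequalities defining $\wF_1$ are strict. As $\{|u|<\rho\}$ is open in $X'$, it follows that $Q^\circ$ is partially proper over $X$.

The faces of the second row lie in faces of $P$, so they are small. The other faces lie in the open subset $(O\cap Q_1)\cup Q_2$, which is \'etale over $N_0$. They are small by (i) and Lemma~\ref{lem:small}(c). Thus $Q$ is an extension of $(P,E)$.

Mark $Q$ by $A$ on $Q_1$ and by the pullback of $S$ on $Q_2$. These agree on the overlap by (iii). Over a face of the second row, $A$ has fewer than $d$ geometric points, by the definition of $J'$. On every other face, the marking is the pullback of $S$ and $|u|>1$. By (iv), the new marking has defect less than $d$.

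\step{Step 5: escaping points.} We prove two claims.

\smallskip
\noindent\emph{Claim A.} Let $Z$ satisfy \eqref{eq:rim}, and let $C$ be a component of $F_Z$. Let $D$ be the union of the components of $\wF_Z$ over $C$ which contain a point mapped by $\psi$ to a non-escaping point of $Q^\circ_Z$. Then $D$ has degree at most one over $C$.

\smallskip
The component of such a point in $(\wF_1)_Z$ lies over $\psi^{-1}(Q^\circ)$, which is open in $\wF$. It is therefore a full component of $\wF_Z$. Hence $D\subseteq(\wF_1)_Z$. The degree of $D$ over $C$ is constant, and $C$ has a point over the rim because it surjects onto a component of $N_Z$. The claim follows from (III).

\smallskip
\noindent\emph{Claim B.} Let $Z$ be any test space, and let $y\in P^\circ_Z$ be an escaping point over $E$. For large $q$, either $y$ escapes in $Q$, or its component in $Q_Z$ contains $\psi(y')$ for some $y'\in G_Z$ whose component in $\wF_Z$ has degree at least two over its image in $F_Z$.

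\smallskip
The point $y$ escapes in the subpolyhedron $P_2=P_1\cap\{|b|\le1\}$. Let $C$ be its component in $(P_2)_Z$. If $|b|<1$ on $C$, then $C\subseteq Q_Z$ and $y$ escapes in $Q$.

Otherwise, let $C_0\subseteq Q_Z$ be the component of $y$ in $C\cap\{|b|<1\}$. Its closure contains a point with $|b|=1$. Let $C'$ be the component of this point in $(P_2\cap\{|b|\ge\varepsilon\})_Z$. By local connectedness, $C'$ contains a point $y'$ of $C_0$. By \eqref{eq:seam} we may view $C'$ as a connected subset of $F_Z$, and $y'$ as a point of $G_Z$. Lemma~\ref{lem:test}(b) applies to $C'$ and one of the $b_j$, and none of these choices depends on $q$. So for large $q$ there is a point $y''\in C'$ over which $\wF_Z$ has no $\cH(y'')$-rational point. The component of $y'$ in $\wF_Z$ surjects onto the component of $F_Z$ containing $C'$, so its degree is at least two. This proves Claim B.

\smallskip
Choose $q$ large enough for Claim B to hold for all the given points. If $y_i$, $i\ge1$, did not escape in $Q$, then $\psi(y')$ would be a non-escaping point of $Q^\circ_{Z_i}$, contradicting Claim A. This proves (b).

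In the situation of (c), the new marking is all of $Q_U$ and has defect zero. So one step suffices, $Q_U\subseteq Q^\circ$, and $y_0$ does not escape in $Q$. Claim B gives a component $D$ of $\wF_U$ of degree at least two over its image in $F_U$. By (I), $\psi$ maps $D$ into the component of $y_0$ in $Q^\circ$. Pull $D$ back to a point of $Z_0$ lying over $U$. We obtain at least two geometric points over a single point of $F_{Z_0}$. By Claim A, one of them maps to an escaping point.
\end{proof}

\section{Coverings with prescribed decomposition}

We now iterate Proposition~\ref{prop:cap} and deduce the theorems of the introduction. In this section $X$ is connected and separated.

\subsection{Main result}

\begin{thm}\label{thm:main}
Let $\cU$ be a countable \'etale cover of $X$ by affinoids. Let $Z_1,Z_2,\dots$ be test spaces, none of which is subordinate to a member of $\cU$. Then there is a connected pp-\'etale $X$-space $Y$, a countable union of compact sets, such that
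\begin{enumerate}[(a)]
\item $Y$ decomposes over every member of $\cU$;
\item for every $n$, the space $Y_{Z_n}$ has a non-compact connected component.
\end{enumerate}
\end{thm}

\begin{proof}
The image of $Z_n$ in $X$ is not a single point $x$. Otherwise, choose a point over $x$ in some $U\in\cU$, and embed $U$ in a pp-\'etale $X$-space $X'$. The preimage of the chosen point would be compact and open in $X'_{Z_n}$, so $Z_n$ would be subordinate to $U$. In particular, $X$ is not a point.

Let $x_0$ be a classical point. It has an affinoid neighborhood. Let $g$ be a tuple generating its maximal ideal, scaled so that $P_0=\{|g|\le1\}$ is interior to this neighborhood and differs from $X$. Then $P_0$ is a polyhedron. As $X$ is connected, the component of $x_0$ in $P_0^\circ$ is not compact. Put $Y_0=\emptyset$.

List $\cU$ as $U_1,U_2,\dots$, with each member occurring infinitely often. We construct polyhedra $P_n$, each an extension of the previous one. Writing $W_n$ for the component of $x_0$ in $P_n^\circ$, we also construct
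\begin{itemize}
\item a connected open set $Y_n\supseteq Y_{n-1}$, relatively compact in $W_n$;
\item a point $y_n\in(Y_n)_{Z_n}$, such that $y_1,\dots,y_n$ all escape in $P_n$.
\end{itemize}
Note that no $W_n$ is compact.

Suppose that stage $n-1$ is complete. Choose a compact connected set $E\subseteq W_{n-1}$ containing $x_0$ and $Y_{n-1}$. For each $i<n$, we require $E$ to contain the image of a connected subset of $(W_{n-1})_{Z_i}$ which joins $y_i$ to a point not over $Y_{n-1}$. This is possible because $y_i$ escapes. Each application of Proposition~\ref{prop:cap} below retains the points $y_i$ already chosen. Before each one we enlarge $E$, keeping it compact and connected, so that it contains the images of the points in use.

We first produce $y_n$. Consider the connected affinoid domains of $X$ which contain the image of none of $Z_1,\dots,Z_n$. By the first paragraph, every point has a neighborhood which is a finite union of these. Since $W_{n-1}$ has a limit point in $\partial P_{n-1}$, there is such a domain $O_1$ for which $(W_{n-1})_{O_1}$ has a limit point in $\partial P_{n-1}$. By local connectedness, $(W_{n-1})_{O_1}$ contains an escaping point.

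Take a shortest chain $O_1,\dots,O_s$ of such domains in which consecutive members meet and $O_s$ meets the image of $Z_n$. Then $O_{l+1}\not\subseteq O_l$ for all $l$. Apply Proposition~\ref{prop:cap}(c) successively, with $(U,Z_0)$ equal to
\[
 (O_1,O_2),\ \dots,\ (O_{s-1},O_s),\ (O_s,Z_n).
\]
We obtain an escaping point $y_n$ for $Z_n$ which lies over the component of $x_0$.

Now apply Proposition~\ref{prop:cap} with $U=U_n$, and call the result $P_n$. The set $E_{U_n}$ lies in a compact open subset $A_n$ of $(P_n^\circ)_{U_n}$. Discarding the components which miss $E_{U_n}$, we may assume that $A_n$ lies over $W_n$. Choose $Y_n$ containing $E$ and the image of $A_n$. This completes the induction.

Let $Y=\bigcup Y_n$. It is connected, Hausdorff, pp-\'etale over $X$, and a countable union of compact sets. For $U\in\cU$, the space $Y_U$ is the union of the compact open sets $A_n$ with $U_n=U$, which gives (a). The component of $y_i$ in $Y_{Z_i}$ lies in no $(Y_n)_{Z_i}$, which gives (b).
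\end{proof}

\begin{cor}\label{cor:main}
Let $\cU$ be a countable \'etale cover of $X$ by affinoids. There is an object $Y(\cU)$ of $\Cov^\et_X$ which decomposes over a compact connected $X$-space $V$ if and only if $V$ is subordinate to a member of $\cU$.
\end{cor}

\begin{proof}
The isomorphism classes of connected geometric coverings form a set \cite[\S3.2]{ALYa}. Let $Y(\cU)$ be the disjoint union of representatives of those which decompose over all members of $\cU$. If $V$ is subordinate to a member, then $Y(\cU)$ decomposes over $V$ by (F3). If not, apply Theorem~\ref{thm:main} with $Z_n=V$ for all $n$.
\end{proof}

\begin{example}\label{ex:sharp}
Let $B=\B^2(1)$, with coordinates $z=(z_1,z_2)$, and let $\Sigma=\{|z|=1\}$. Laurent expansions show that $\cO(\Sigma)=\cO(B)$. A finite \'etale covering of $B$ therefore has the same idempotents over $\Sigma$ as over $B$.

Let $X=B\cup B'$ with $B\cap B'=\Sigma$. Here $B'$ is either a second copy of $B$, or the compact domain $\{1\le|z|\le|\varpi|^{-1}\}$. Suppose that $Y$ decomposes over $B$ and over $B'$. Each component of $Y_B$ meets exactly one component of $Y_{B'}$, and each component of $Y_{B'}$ meets finitely many components of $Y_B$. So $Y$ decomposes over $X$, although $X$ is subordinate to neither $B$ nor $B'$. In the first case the cover is affinoid but $X$ is not separated. In the second, $X$ is a polydisc but $B'$ is not affinoid.
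\end{example}

\subsection{Descent and pro-\'etale local systems}

From now on $X$ is also quasi-paracompact, that is, it has a cover by quasi-compact open subspaces each meeting finitely many others. Being connected, $X$ is then a countable union of affinoids. So every \'etale cover is refined by a countable one consisting of affinoids.

We say that de~Jong coverings \emph{descend} along a cover $\cU$ if an \'etale $X$-space is a de~Jong covering as soon as its pullback to each member of $\cU$ is one. For any class $\tau$ of \'etale covers of $X$, let $\Cov^\tau_X$ consist of the \'etale $X$-spaces which decompose over the members of some cover in $\tau$.

\begin{thm}\label{thm:descent}
\begin{enumerate}[(a)]
\item De~Jong coverings descend along a countable \'etale cover $\cU$ by affinoids if and only if $\cU$ is refined by a pp-\'etale cover.
\item Let $\tau$ be a class of \'etale covers by compact connected spaces. Then $\Cov^\tau_X\to\Loc(X_\proet)$ is an equivalence if and only if every \'etale cover of $X$ is refined by some $\{V'_j\to V_j\to X\}$, with $\{V_j\to X\}$ in $\tau$ and $V'_j\to V_j$ finite \'etale and surjective.
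\end{enumerate}
\end{thm}

\begin{proof}
(a) De~Jong coverings descend along pp-\'etale covers by (F2) and (F3) (cf.\ \cite[Lemma~2.3]{dJ}). Conversely, if they descend along $\cU$, then $Y(\cU)$ is a de~Jong covering. So each point has a compact connected neighborhood $V$ over which $Y(\cU)$ decomposes. By Corollary~\ref{cor:main}, there is a finite \'etale surjection $V'\to V$ such that $V'$ maps to a member of $\cU$. The restrictions of these $V'$ to the interiors of the $V$ form the required refinement.

(b) By \cite[Theorem~3]{ALYa}, the functor is an equivalence if and only if $\Cov^\tau_X=\Cov^\et_X$. The refinement condition implies this equality by (F3). Conversely, assume the equality, and refine a given \'etale cover by a countable affinoid cover $\cU$. Then $Y(\cU)$ decomposes over the members $V_j$ of some cover in $\tau$. Corollary~\ref{cor:main} provides the $V'_j$.
\end{proof}

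\subsection{Comparison of the fundamental groups}

\begin{thm}\label{thm:strict}
Suppose that $\dim X>0$. Then there is a connected object
\begin{enumerate}[(a)]
\item of $\Cov^\adm_X$ which is not in $\Cov^\oc_X$;
\item of $\Cov^\et_X$ which is not in $\Cov^\adm_X$;
\item of $\Cov_X$ which is not in $\Cov^\et_X$.
\end{enumerate}
\end{thm}

\begin{proof}
Some affinoid domain of $X$ contains a curve. After a finite extension of $K$, the underlying reduced curve has a smooth rational point. We thus obtain a map $\iota\colon B\to X$ with finite fibers, where $B$ is a closed disc over this extension, with coordinate $t$.

Let $U$ be an affinoid neighborhood of $x_0=\iota(0)$. Choose $z\in\cO(U)$ vanishing at $x_0$ but not identically along $\iota$. After shrinking $B$, its image is interior to $U$, and $z\circ\iota=ct^e(1+f)$ with $e\ge1$ and $|f|<1$. Fix a radius $r_0$ smaller than that of $B$, and put $\eta=\eta_{r_0}$. Replacing $z$ by a scalar multiple of a power, we may assume that $|z(\iota(\eta))|=1$. Choose $R>1$ with $|p|R<1$ and replace $U$ by $U\cap\{|z|\le R\}$. It remains a neighborhood of $\iota(\eta)$. So there is a countable family $\cU_0$ of affinoid domains, none containing $\iota(\eta)$, which together with $U$ covers $X$. Below, $n$ runs over large integers.

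\smallskip
(a) Let $\cU$ consist of $\cU_0$ together with $U\cap\{|z|\le1\}$ and $U\cap\{|z|\ge1\}$. Put
\[
 Z_n=\{\eta_r: r_0-1/n\le r\le r_0+1/n\}.
\]
No member of $\cU$ contains $\iota(Z_n)$. Theorem~\ref{thm:main} gives a connected $Y$ in $\Cov^\adm_X$ with a non-compact component over each $Z_n$. Every neighborhood of $\iota(\eta)$ contains some $\iota(Z_n)$, so $Y$ is not a de~Jong covering.

\smallskip
(b) This time put $Z_n=\{\eta_r: r_0-1/n\le r\le r_0\}$. Let $\widehat U\to U$ be the finite \'etale covering $w-w^p=z$. After extension of scalars, the residue of $z$ at $\eta$ is a non-constant monomial in a rational function field in one variable. Such a monomial is not of the form $a-a^p$. So $\widehat U_{Z_n}$ has a single point over $\eta$, and is therefore connected.

Let $\cU$ consist of $\cU_0$ and the two affinoids $\{|w|\ge1\}$ and $\{|w-1|\ge1\}$, which cover $\widehat U$. Over $\{|z|<1\}$ there is a sheet with $|w|<1$ and a sheet with $|w-1|<1$. So neither affinoid contains the image of $\widehat U_{Z_n}$.

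Suppose that $Z_n$ were subordinate to one of the two, by means of $D\subseteq V'_{Z_n}$. By Lemma~\ref{lem:germs}(a), the map to $\widehat U$ would extend to a neighborhood of $D$ in $V'$. The image of $D$ in $\widehat U_{Z_n}$ would then be open and compact, hence everything, which we have just excluded. Nor is $Z_n$ subordinate to a member of $\cU_0$.

Theorem~\ref{thm:main} gives a connected $Y$ in $\Cov^\et_X$ with a non-compact component over each $Z_n$. If $Y$ were in $\Cov^\adm_X$, then $B$ would be a finite union of affinoid domains over which $Y$ decomposes. Each of these meets a segment in finitely many intervals, so one of them would contain some $Z_n$. This is a contradiction.

\smallskip
(c) An \'etale map is finite \'etale near a classical point. So every object of $\Cov^\et_X$ decomposes over a neighborhood of $x_0$. Let $Y$ be the covering from (a), and let $V_0$ be a connected affinoid neighborhood of $x_0$ over which it decomposes. The geometric fibers of $Y$ all have the same cardinality, and they are infinite because $Y$ is not finite over $X$. Hence $Y_{V_0}$ has infinitely many components $F_1,F_2,\dots$.

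Let $V_1,V_2,\dots\subseteq V_0$ be a basis of connected affinoid neighborhoods of $x_0$. Let $V'_n$ be a component of $(F_n)_{V_n}$. A compact subset of $Y$ meets only finitely many $V'_n$, and no $V'_n$ is a single point. So $Y$ has a countable cover by affinoid domains none of which contains any $V'_n$.

Apply Theorem~\ref{thm:main} to the base $Y$, this cover, and the test spaces $V'_n$. We obtain a connected $Y'$ in $\Cov^\adm_Y$. Geometric coverings are stable under composition \cite[\S5]{ALYb}, so $Y'$ lies in $\Cov_X$. It decomposes over no $V_n$, and hence is not in $\Cov^\et_X$.
\end{proof}

Each of the four fundamental groups classifies the disjoint unions of objects of the corresponding category. Since the coverings above are connected, Theorem~\ref{thmi:strict} follows.

\begin{thebibliography}{ALYa}

\bibitem[Ach]{Ach} P.~Achinger, \emph{Wild ramification and $K(\pi,1)$ spaces}, Invent. Math. \textbf{210} (2017); arXiv:1701.03197.

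\bibitem[ALYa]{ALYa} P.~Achinger, M.~Lara, and A.~Youcis, \emph{Variants of the de Jong fundamental group}, arXiv:2203.11750.

\bibitem[ALYb]{ALYb} P.~Achinger, M.~Lara, and A.~Youcis, \emph{Geometric arcs and fundamental groups of rigid spaces}, J. Reine Angew. Math. \textbf{799} (2023); arXiv:2105.05184.

\bibitem[ALYc]{ALYc} P.~Achinger, M.~Lara, and A.~Youcis, \emph{Specialization for the pro-\'etale fundamental group}, Compos. Math. \textbf{158} (2022); arXiv:2107.06761.

\bibitem[Ber90]{Ber90} V.~Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr., vol.~33, Amer. Math. Soc., 1990.

\bibitem[Ber93]{Ber93} V.~Berkovich, \emph{\'Etale cohomology for non-Archimedean analytic spaces}, Publ. Math. IH\'ES \textbf{78} (1993), 5--161.

\bibitem[BGR]{BGR} S.~Bosch, U.~G\"untzer, and R.~Remmert, \emph{Non-Archimedean analysis}, Grundlehren Math. Wiss., vol.~261, Springer, 1984.

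\bibitem[dJ]{dJ} A.~J. de~Jong, \emph{\'Etale fundamental groups of non-Archimedean analytic spaces}, Compositio Math. \textbf{97} (1995), 89--118.

\bibitem[Duc]{Duc} A.~Ducros, \emph{Espaces de Berkovich, polytopes, squelettes et mod\`eles}, Confluentes Math. \textbf{4} (2012).

\bibitem[Gau]{Gau} S.~Gaulhiac, \emph{Comparison between admissible and de Jong coverings of rigid analytic spaces in mixed characteristic}, arXiv:2201.08065.

\bibitem[Hub]{Hub} R.~Huber, \emph{\'Etale cohomology of rigid analytic varieties and adic spaces}, Aspects of Mathematics, vol.~E30, Vieweg, 1996.

\bibitem[Ked]{Ked} K.~S. Kedlaya, \emph{More \'etale covers of affine spaces in positive characteristic}, J. Algebraic Geom. \textbf{14} (2005), 187--192.

\bibitem[Sch]{Sch} P.~Scholze, \emph{$p$-adic Hodge theory for rigid-analytic varieties}, Forum Math. Pi \textbf{1} (2013), e1; corrigendum, ibid. \textbf{4} (2016), e6.

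\bibitem[Zav]{Zav} B.~Zavyalov, \emph{Almost coherent modules and almost coherent sheaves}, arXiv:2110.10773.

\end{thebibliography}

\end{document}
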